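\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\La}{\Lambda}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The real Blanchfield form dimension]
{A short proof of the formula for the real Blanchfield form dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K10; Secondary 11E39}
\keywords{Blanchfield form, Levine--Tristram signatures, unknotting number}

\begin{abstract}
Borodzik and Friedl computed the least size $n_\R(K)$ of a hermitian matrix over
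$\R[t^{\pm1}]$ representing the Blanchfield form of a knot $K$, in terms of
signatures and nullities. We give a short proof of their formula. We show that
a representing matrix which is larger than the formula predicts can be replaced
by one with a row and a column fewer. The proof uses no decomposition or
classification of Blanchfield forms.
\end{abstract}

\maketitle

\section{Introduction}

Consider an oriented knot $K\subset S^3$ with exterior $X(K)$, and put
$\La=\R[t^{\pm1}]$ and $\Omega=\R(t)$. With real coefficients, the Blanchfield
form \cite{Bl57} of $K$ is a non-singular hermitian pairing
\[ \lambda_\R(K)\colon H_1(X(K);\La)\times H_1(X(K);\La)\longrightarrow\Omega/\La. \]
The least size of a hermitian matrix over $\La$ which represents this pairing is
denoted by $n_\R(K)$. It was introduced by Borodzik and Friedl \cite{BF15}, who
showed that it bounds the unknotting number from below.

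To state their formula for $n_\R(K)$, take a Seifert matrix $V$ of $K$ and put
\[ W(t)=(1-t)V+(1-t^{-1})V^t. \]
The Levine--Tristram signatures are the numbers $\sigma_K(z)=\sign W(z)$ for
$z\in S^1$. The nullities are $\eta_K(z)=\nul W(z)$ for $z\in\C\sm\{0,1\}$,
together with $\eta_K(1)=0$. Set
\begin{align*}
\mu(K)&=\tfrac12\Big(\max_{z\in S^1}\big(\eta_K(z)+\sigma_K(z)\big)
        +\max_{z\in S^1}\big(\eta_K(z)-\sigma_K(z)\big)\Big),\\
\eta(K)&=\max_{z\in\C\sm\{0\}}\eta_K(z).
\end{align*}
Our aim is a new proof of the main result of \cite{BF14}.

\begin{theorem}[Borodzik--Friedl]\label{thm:knot}
Every knot $K$ satisfies
\[ n_\R(K)=\max\{\mu(K),\eta(K)\}. \]
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item We prove the formula for an arbitrary hermitian matrix over $\La$ with
non-zero determinant, see Theorem~\ref{thm:main}. This contains the algebraic
version \cite[Theorem~2.5]{BF14} and removes its hypothesis that $t\pm1$ act
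invertibly.
\item The proof in \cite{BF14} also shows that, under this hypothesis, the minimum
is attained by a diagonal matrix. We neither use nor reprove this by-product. It
fails in the generality of Theorem~\ref{thm:main}, see Section~\ref{sec:examples}.
\end{enumerate}
\end{remark}

The difficulty is to construct a small matrix. In \cite{BF14} the form is split
into primary parts and then into cyclic ones, and each cyclic part is put into a
normal form. The pieces are then merged, by a Decomposition Theorem and an
induction over the zeros on the circle. The normal forms belong to a
classification which goes back to Milnor \cite{Mi69} and is developed further in
\cite{BCP22}.

We work instead with one representing matrix $A$, and the argument has two steps.
Suppose that the size of $A$ exceeds both $\mu$ and $\eta$. In
Section~\ref{sec:positive} we find, possibly after changing the sign of $A$, a
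vector $v$ such that $\ol{v}^tAv$ is positive on $S^1$ and coprime to $\det A$.
Positivity gives $\ol{v}^tAv=u\ol{u}$ with $u\in\La$. In Section~\ref{sec:proof}
we divide $v$ by $u$ and multiply a second basis vector by $\ol{u}$. For a matrix
of size two this is the move
\[ \begin{pmatrix}u\ol{u}&b\\ \ol{b}&d\end{pmatrix}\ \rightsquigarrow\
   \begin{pmatrix}1&b\\ \ol{b}&u\ol{u}\,d\end{pmatrix}. \]
By coprimality the Blanchfield form does not change, and the entry $1$ splits off.

We close the introduction with the sources of these ideas. The move above is a
hermitian version of Kneser's passage to a neighbouring lattice \cite{Kn57}. We use
it in the spirit of the classical principle that a number represented everywhere
locally is represented by some lattice in the genus \cite[\S102]{OM63}. Polynomial
approximation and the factorization $u\ol{u}$ already occur in the proof of the
Decomposition Theorem \cite[Theorem~3.6]{BF14}, which is the case of our reduction
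where $A$ is diagonal of size two. Finally, Proposition~\ref{prop:invariance} rests
on the stable congruence theorem, which goes back to \cite{KP53,Wa72} over the
integers and is deduced from \cite{Ra81} in \cite{BF14}. We include a proof with
block matrices. The only result from knot theory that we quote is the description
of the Blanchfield form by a Seifert matrix.

\section{Blanchfield forms}

\subsection{Forms and matrices}

The rings $\La$ and $\Omega$ carry the involution $\ol{p}(t)=p(t^{-1})$. For a
matrix $M$ we write $M^*=\ol{M}^t$, where the bar means complex conjugation if $M$
is a complex matrix. If $M$ has entries in $\La$ and $z\in S^1$, then
$M^*(z)=M(z)^*$ and $M(\ol z)=\ol{M(z)}$. A square matrix over $\La$ is
\emph{unimodular} if its determinant is a unit of $\La$. Two hermitian matrices
$A$ and $B$ are \emph{congruent} if $B=P^*AP$ for a unimodular $P$.

A hermitian $n\times n$ matrix $A$ over $\La$ with $\det A\neq0$ \emph{represents}
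the form
\[ \lambda(A)\colon \La^n/A\La^n\times\La^n/A\La^n\longrightarrow\Omega/\La,
   \qquad (x,y)\longmapsto x^*A^{-1}y, \]
and every form isometric to it. The empty matrix represents the zero form. We write
$n_\R(\lambda)$ for the least size of a matrix representing $\lambda$. The isometry
class of $\lambda(A)$ is unchanged by a congruence (use $x\mapsto P^*x$) and by
adding or removing a unimodular block summand.

We shall complete the square several times. Let $X$ and $Z$ be hermitian with
$\det X\ne0$, and put $S=Z-Y^*X^{-1}Y$. Then
\begin{equation}\label{eq:square}
T^*\begin{pmatrix}X&Y\\ Y^*&Z\end{pmatrix}T=\begin{pmatrix}X&0\\0&S\end{pmatrix},
\qquad\text{where } T=\begin{pmatrix}I&-X^{-1}Y\\0&I\end{pmatrix}.
\end{equation}
Thus the original block matrix has determinant $\det X\det S$, and if this is
non-zero, the lower right block of its inverse is $S^{-1}$. If all blocks have
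entries in $\La$ and $X$ is unimodular, then \eqref{eq:square} is a congruence. We
call this \emph{splitting off} $X$.

\subsection{Signatures and nullities}

For a hermitian matrix $A$ over $\La$ put
\begin{align*}
\sigma_A(z)&=\sign A(z)-\sign A(1) &&\text{for } z\in S^1,\\
\eta_A(z)&=\nul A(z) &&\text{for } z\in\C\sm\{0\}.
\end{align*}
Define $\mu(A)$ and $\eta(A)$ from these functions by the formulas that define
$\mu(K)$ and $\eta(K)$.

\begin{proposition}\label{prop:invariance}
If $\lambda(A)\cong\lambda(B)$, then $\sigma_A=\sigma_B$ and $\eta_A=\eta_B$. In
particular $\mu(A)=\mu(B)$ and $\eta(A)=\eta(B)$.
\end{proposition}

\begin{proof}
Lift an isometry $\lambda(B)\to\lambda(A)$ to a matrix $F$ over $\La$. Since it
preserves the forms, the hermitian matrix $C=F^*A^{-1}F-B^{-1}$ has entries in
$\La$. Consider
\[ U=\begin{pmatrix}A&F\\F^*&C\end{pmatrix},\qquad
   N=\begin{pmatrix}C&I\\I&0\end{pmatrix},\qquad
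   M=\begin{pmatrix}A&F&0\\F^*&C&I\\0&I&0\end{pmatrix}. \]
Formula \eqref{eq:square} for $U$ has $S=-B^{-1}$. Hence $\det U=\pm\det A/\det B$,
and the lower right block of $U^{-1}$ is $-B$. The determinants of $A$ and $B$
agree up to a unit, because these matrices present isomorphic modules. So $U$ is
unimodular. The matrix $N$ is unimodular too, and the upper left block of $N^{-1}$
is $0$.

Splitting off $U$ from $M$ therefore leaves $B$, and splitting off $N$ leaves $A$.
It follows that $A\oplus N$ is congruent to $B\oplus U$. The matrices $N(z)$ and
$U(z)$ are invertible for all $z\neq0$, which gives $\eta_A=\eta_B$. For the same
reason their signatures are constant on $S^1$. So $\sign A(z)-\sign B(z)$ is
constant on $S^1$, which gives $\sigma_A=\sigma_B$.
\end{proof}

The next lemma contains the lower bound, and it says what it means for a matrix to
be larger than this bound.

\begin{lemma}\label{lem:size}
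A hermitian $n\times n$ matrix $A$ over $\La$ satisfies $\mu(A)\le n$ and
$\eta(A)\le n$. If both inequalities are strict, then $A$ or $-A$ has the following
two properties:
\begin{enumerate}
\item[(P)] its value at each $z\in S^1$ has a positive eigenvalue;
\item[(N)] its value at each $z\in\C\sm\{0\}$ is not the zero matrix.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $\eta(A)\le n$, with strict inequality exactly when (N) holds. For
$z\in S^1$ let $n_+(z)$ and $n_-(z)$ count the positive and the negative
eigenvalues of $A(z)$. Then $\nul A(z)\pm\sign A(z)=n-2n_\mp(z)$. The terms
$\sign A(1)$ cancel in the definition of $\mu(A)$, so
\[ \mu(A)=n-\min_{z\in S^1}n_+(z)-\min_{z\in S^1}n_-(z). \]
This is at most $n$. If it is less than $n$, one of the two minima is positive.
\end{proof}

\subsection{The algebraic form of the theorem}

Sections~\ref{sec:lemmas} and~\ref{sec:proof} are devoted to the following statement.

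\begin{theorem}\label{thm:main}
If $A$ is a hermitian matrix over $\La$ with $\det A\ne0$, then
\[ n_\R(\lambda(A))=\max\{\mu(A),\eta(A)\}. \]
\end{theorem}

Every non-singular hermitian $\Omega/\La$-valued form on a finitely generated
torsion $\La$-module is represented by some matrix, see \cite[Section~1.4]{BCP22}.
The invariants $\mu$ and $\eta$ of such a form are by definition those of a
representing matrix, so Theorem~\ref{thm:main} covers all these forms. For knots
there is an explicit matrix.

\begin{proof}[Proof of Theorem~\ref{thm:knot}, assuming Theorem~\ref{thm:main}]
In a symplectic basis a Seifert matrix of $K$ has the shape
$V=\left(\begin{smallmatrix}X&Y+I\\Y^t&Z\end{smallmatrix}\right)$ with $X$ and $Z$
symmetric. Kearton's description of the Blanchfield form \cite[Section~8]{Ke75},
written with the hermitian matrix of Ko \cite[Section~4]{Ko89}, states that
$\lambda_\R(K)$ is represented by
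\[ A=\begin{pmatrix}X&(1-t)Y-tI\\ (1-t^{-1})Y^t-t^{-1}I&(2-t-t^{-1})Z\end{pmatrix}; \]
see \cite[Section~2.2]{BF15}. (Conventions may change the overall sign, which
affects none of $n_\R$, $\mu$ and $\eta$.)

Multiplying out gives $D^*AD=W$ for $D=(1-t)I\oplus I$. So $A(z)$ and $W(z)$ have
the same nullity for $z\neq0,1$, and the same signature for $z\in S^1\sm\{1\}$. The
matrix $A(1)=\left(\begin{smallmatrix}X&-I\\-I&0\end{smallmatrix}\right)$ is
invertible and has a zero diagonal block of half its size, so its nullity and
signature vanish. Hence $\sigma_A=\sigma_K$ and $\eta_A=\eta_K$, and
Theorem~\ref{thm:main} gives the result.
\end{proof}

\section{Technical lemmas}\label{sec:lemmas}

\subsection{Positive vectors}\label{sec:positive}

In this subsection $A=(a_{ij})$ is a hermitian $n\times n$ matrix over $\La$ with
$\det A\neq0$.

\begin{lemma}\label{lem:positive}
If $A$ satisfies {\rm(P)}, then there is $v\in\La^n$ such that $v^*Av$ is positive
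on $S^1$.
\end{lemma}

\begin{proof}
Call $x\in\C^n$ \emph{positive at} $\theta$ if $x^*A(e^{i\theta})x>0$. This is an
open condition on $(x,\theta)$. By (P) there is a positive vector at each $\theta$.
At $0$ and $\pi$ it can be taken real, because $A(\pm1)$ is real. By compactness
there are a subdivision $0=\theta_0<\dots<\theta_k=\pi$ and vectors
$x_1,\dots,x_k$, with $x_1$ and $x_k$ real, such that $x_j$ is positive throughout
$[\theta_{j-1},\theta_j]$. Changing the signs of $x_2,\dots,x_k$ in turn where
necessary, we arrange that
\[ \operatorname{Re}\big(x_j^*A(e^{i\theta_j})x_{j+1}\big)\ge0
   \qquad\text{for } 0<j<k. \]
The whole segment from $x_j$ to $x_{j+1}$ is then positive at $\theta_j$, and hence
on a short interval around $\theta_j$. Let $w(e^{i\theta})$ run along this segment
on that interval, and let it equal $x_j$ on what remains of
$[\theta_{j-1},\theta_j]$. Since $x_1$ and $x_k$ are real, the rule
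$w(\ol z)=\ol{w(z)}$ extends $w$ to a continuous map $S^1\to\C^n$. It satisfies
$w(z)^*A(z)w(z)>0$ for all $z\in S^1$.

By the Weierstrass approximation theorem, $w$ is a uniform limit of vectors $p$ of
complex Laurent polynomials. Taking real parts of the coefficients replaces $p(z)$
by $\frac12\big(p(z)+\ol{p(\ol z)}\big)$, which has the same limit. So $w$ is a
uniform limit of elements of $\La^n$, and any $v\in\La^n$ close enough to $w$ will do.
\end{proof}

\begin{lemma}\label{lem:coprime}
If $A$ satisfies {\rm(P)} and {\rm(N)}, then there is $v\in\La^n$ such that $v^*Av$
is positive on $S^1$ and coprime to $\det A$.
\end{lemma}

\begin{proof}
Start with $v$ from Lemma~\ref{lem:positive}. We must make $v^*Av$ non-zero at each
of the finitely many zeros $\zeta\in\C\sm\{0\}$ of $\det A$. Only those with
$\zeta\notin S^1$ need attention.

For such a $\zeta$ put $q(y)=(y^*Ay)(\zeta)$ for $y\in\La^n$. If $q$ vanished
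identically, then so would $(x^*Ay+y^*Ax)(\zeta)$. Taking $x=e_i$, and $y=e_j$ or
$y=te_j$, we would get
\[ a_{ij}(\zeta)+a_{ji}(\zeta)=0
   \qquad\text{and}\qquad \zeta\,a_{ij}(\zeta)+\zeta^{-1}a_{ji}(\zeta)=0. \]
As $\zeta\ne\zeta^{-1}$, this forces $A(\zeta)=0$, contrary to (N). So $q(y)\neq0$
for some $y$, and then $q(v+\varepsilon y)\neq0$ for all but at most two real
$\varepsilon$. If $\varepsilon$ is small, replacing $v$ by $v+\varepsilon y$
preserves positivity on $S^1$ and non-vanishing at the zeros already treated. We
can thus treat the zeros one after another.
\end{proof}

\subsection{Norms and denominators}

We need the following easy case of the Fej\'er--Riesz theorem.

\begin{lemma}\label{lem:norm}
If $a=\ol a\in\La$ is positive on $S^1$, then $a=u\ol u$ for some $u\in\La$.
\end{lemma}

\begin{proof}
The zeros of $a$ avoid $S^1$. Counted with multiplicity, they are invariant under
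conjugation and under inversion. So the product $p=\prod(t-\zeta)$ over the zeros
with $0<|\zeta|<1$ is real, and $c=a/(p\ol p)$ is a unit of $\La$. Since $c=\ol c$
and $c(1)>0$, it is a positive constant. Take $u=\sqrt c\,p$.
\end{proof}

The last lemma says that a change of basis may have denominators, provided they are
coprime to the determinant.

\begin{lemma}\label{lem:denominators}
Let $A$ and $B$ be hermitian matrices over $\La$ with the same determinant
$\Delta\neq0$, and let $a=\ol a\in\La$ be coprime to $\Delta$. Suppose that
$B=P^*AP$, where $P$ is an invertible matrix over $\Omega$ such that $aP$ and
$aP^{-1}$ have entries in $\La$. Then $\lambda(A)\cong\lambda(B)$.
\end{lemma}

\begin{proof}
Choose a multiple $c$ of $a$ with $c\equiv1\bmod\Delta$. The matrices $cP^{\pm1}$,
$G=cP^*$ and $H=c(P^*)^{-1}$ have entries in $\La$, and
\[ GA=B\,(cP^{-1}),\qquad HB=A\,(cP). \]
So $G$ and $H$ induce homomorphisms between the cokernels of $A$ and $B$. These are
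mutually inverse, since $GH=HG=c^2I$ and $\Delta$ annihilates both cokernels.
Finally $G^*B^{-1}G=c\ol c\,A^{-1}$. This agrees with $A^{-1}$ modulo $\La$,
because $\Delta=\ol\Delta$ divides $c\ol c-1$. Hence $G$ induces an isometry.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Removing a row and a column}

\begin{proposition}\label{prop:reduce}
Let $A$ be a hermitian $n\times n$ matrix over $\La$ with $\det A\neq0$ which
satisfies {\rm(P)} and {\rm(N)}. Then $\lambda(A)$ is represented by a matrix of
size $n-1$.
\end{proposition}

\begin{proof}
If $n=1$, then (N) says that $A$ is unimodular, and the empty matrix represents
$\lambda(A)$. Now let $n\ge2$.

Take $v$ as in Lemma~\ref{lem:coprime} and put $a=v^*Av$. Dividing $v$ by the
greatest common divisor $g$ of its entries divides $a$ by $g\ol g$, so $a$ stays
positive on $S^1$ and coprime to $\det A$. As $\La$ is a principal ideal domain, we
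may therefore assume that $v$ is the first vector of a basis $v,v_2,\dots,v_n$ of
$\La^n$. Applying Euclid's algorithm to $v^*Av_2,\dots,v^*Av_n$, we can choose this
basis so that $v^*Av_j=0$ for $j\ge3$.

Write $a=u\ol u$ using Lemma~\ref{lem:norm}. After the congruence given by our
basis, which changes $\det A$ only by a unit, we have
\[ A=\begin{pmatrix}u\ol u&b&0\\ \ol b&d&r\\ 0&r^*&C\end{pmatrix}, \]
where $b,d\in\La$, $r$ is a row and $C$ is a square block of size $n-2$. For
$P=\diag(u^{-1},\ol u,1,\dots,1)$ we find
\[ P^*AP=\begin{pmatrix}1&b&0\\ \ol b&ad&ur\\ 0&\ol u\,r^*&C\end{pmatrix}. \]
This matrix has entries in $\La$. Its determinant equals $\det A$, because
$\det P=\ol u/u$. The matrices $aP$ and $aP^{-1}$ have entries in $\La$ as well, so
by Lemma~\ref{lem:denominators} the matrix $P^*AP$ represents $\lambda(A)$.
Splitting off its upper left entry $1$ leaves
\begin{equation}\label{eq:smaller}
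\begin{pmatrix}ad-b\ol b&ur\\ \ol u\,r^*&C\end{pmatrix},
\end{equation}
which has size $n-1$ and still represents $\lambda(A)$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B$ be a matrix of the least possible size $m=n_\R(\lambda(A))$ which
represents $\lambda(A)$. Proposition~\ref{prop:invariance} and Lemma~\ref{lem:size}
give
\[ \max\{\mu(A),\eta(A)\}=\max\{\mu(B),\eta(B)\}\le m. \]
Suppose that the inequality is strict. By Lemma~\ref{lem:size}, the matrix
$\varepsilon B$ satisfies (P) and (N) for some $\varepsilon=\pm1$. By
Proposition~\ref{prop:reduce} we have $\lambda(\varepsilon B)\cong\lambda(B')$ for
a matrix $B'$ of size $m-1$. Then $\varepsilon B'$ represents $\lambda(B)$, which
contradicts the minimality of $m$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{enumerate}
\item Let $f=\ol f$ and $g=\ol g$ be non-zero and coprime, and suppose that at each
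point of $S^1$ one of them is positive. Then $\diag(f,g)$ satisfies (P) and (N).
Each step in the proof of Proposition~\ref{prop:reduce} multiplies the determinant
by a positive constant, so the result is congruent to the $1\times1$ matrix $(fg)$.
Together with the same statement for $-f$ and $-g$, this is the Decomposition
Theorem of \cite{BF14}.

\item Let $u=2-t$ and $A=\diag(u\ol u,u\ol u)$. This matrix satisfies (P) but not
(N), and it has $\mu(A)=0$ and $\eta(A)=2$. Formula \eqref{eq:smaller} with $v=e_1$
would give the $1\times1$ matrix $\big((u\ol u)^2\big)$, which presents a different
module. So coprimality cannot be dropped from the reduction.

\item The matrix
$A=\left(\begin{smallmatrix}0&1-t\\1-t^{-1}&0\end{smallmatrix}\right)$ presents the
module $(\La/(t-1))^2$. An element $f=\ol f$ of $\La$ is a polynomial in
$t+t^{-1}-2=t^{-1}(t-1)^2$, so it vanishes to even order at $1$. Hence no diagonal
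hermitian matrix represents $\lambda(A)$. Theorem~\ref{thm:main} applies
nevertheless, to this matrix and to its block sum with any other hermitian matrix
of non-zero determinant.
\end{enumerate}

\begin{thebibliography}{BCP22}

\bibitem[Bl57]{Bl57}
R.~C. Blanchfield, \emph{Intersection theory of manifolds with operators with
applications to knot theory}, Ann. of Math. (2) \textbf{65} (1957), 340--356.

\bibitem[BCP22]{BCP22}
M.~Borodzik, A.~Conway and W.~Politarczyk, \emph{Twisted Blanchfield pairings and
twisted signatures I: Algebraic background}, Linear Algebra Appl. \textbf{655}
(2022); arXiv:2111.10632.

\bibitem[BF14]{BF14}
M.~Borodzik and S.~Friedl, \emph{The unknotting number and classical invariants II},
Glasg. Math. J. \textbf{56} (2014), no.~3; arXiv:1207.2413. Statements are numbered
as in the arXiv version.

\bibitem[BF15]{BF15}
M.~Borodzik and S.~Friedl, \emph{The unknotting number and classical invariants I},
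Algebr. Geom. Topol. \textbf{15} (2015), 85--135.

\bibitem[Ke75]{Ke75}
C.~Kearton, \emph{Blanchfield duality and simple knots}, Trans. Amer. Math. Soc.
\textbf{202} (1975), 141--160.

\bibitem[Kn57]{Kn57}
M.~Kneser, \emph{Klassenzahlen definiter quadratischer Formen}, Arch. Math.
\textbf{8} (1957), 241--250.

\bibitem[KP53]{KP53}
M.~Kneser and D.~Puppe, \emph{Quadratische Formen und Verschlingungsinvarianten von
Knoten}, Math. Z. \textbf{58} (1953), 376--384.

\bibitem[Ko89]{Ko89}
K.~H. Ko, \emph{A Seifert-matrix interpretation of Cappell and Shaneson's approach
to link cobordisms}, Math. Proc. Cambridge Philos. Soc. \textbf{106} (1989),
531--545.

\bibitem[Mi69]{Mi69}
J.~Milnor, \emph{On isometries of inner product spaces}, Invent. Math. \textbf{8}
(1969), 83--97.

\bibitem[OM63]{OM63}
O.~T. O'Meara, \emph{Introduction to quadratic forms}, Grundlehren Math. Wiss.
\textbf{117}, Springer, 1963.

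\bibitem[Ra81]{Ra81}
A.~Ranicki, \emph{Exact sequences in the algebraic theory of surgery}, Mathematical
Notes \textbf{26}, Princeton University Press, 1981.

\bibitem[Wa72]{Wa72}
C.~T.~C. Wall, \emph{Quadratic forms on finite groups II}, Bull. London Math. Soc.
\textbf{4} (1972), 156--160.

\end{thebibliography}

\end{document}
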